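\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\mathrm e}
\newcommand{\ax}{\mathbf e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\Hf}{H_{\mathsf f}}
\newcommand{\Pf}{P_{\mathsf f}}
\newcommand{\Hs}{H_{\mathsf s}}
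\newcommand{\Ps}{P_{\mathsf s}}
\newcommand{\ph}{\varphi}
\newcommand{\phs}{\varphi_{\mathsf s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nr}{\mathsf{nr}}
\newcommand{\sr}{\mathsf{sr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ran}{Ran}

\title{\scshape Kinks in the Mass Shell of the\\ Translation-Invariant Nelson Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
In the massless Nelson model, the gradient of the mass shell determines the non-Fock representation of a dressed particle. Beyond weak coupling, this gradient was known to exist only almost everywhere. We show that it can jump, and we find the sharp lower bound on the jumps. At any coupling, a jump between subluminal velocities has Kondo parameter at least one. Hence, at subluminal momenta, the mass shell is continuously differentiable off a discrete family of spheres, and none of these meets an explicit ball which depends only on mass and charge. Conversely, we construct smooth form factors for which a jump occurs, with Kondo parameter arbitrarily close to one. At such a kink, two dressed one-particle states in disjoint representations coexist. We treat both the non- and the semi-relativistic model.
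\end{abstract}

\section{Introduction}

A charged particle carries a cloud of infinitely many soft bosons, whose shape depends on the velocity of the particle. Clouds of different velocities belong to disjoint representations of the canonical commutation relations. In a translation-invariant model the velocity is the gradient of the mass shell $E(P)$, the lowest energy at total momentum $P$. The theory of infraparticles thus starts from the question whether $E$ is differentiable, that is, whether the momentum determines the velocity.

We study this question in the model of Nelson \cite{Nel64}, where it goes back to Fr\"ohlich \cite{Fro73,Fro74}. At weak coupling and small momentum the answer is positive. Pizzo constructed dressed one-particle states and scattering states in this regime \cite{Piz03,Piz05}, and Abdesselam and Hasler proved that $E$ is analytic \cite{AH12}. See \cite{BDP12,DP14} for the ultraviolet problem and \cite{BDG21} for a recent scattering theory built on this regularity. For massive bosons, an isolated mass shell is analytic at every coupling \cite{Mol05}, in line with the absence of phase transitions in polaron models \cite{GL91}. For massless bosons at arbitrary coupling, the known regularity comes from concavity, either of $E(P)-CP^2$ or, for special form factors, of $E$ as a function of $P^2$ \cite{Pol23,DS25}. This gives derivatives almost everywhere and permits a dense set of jumps. Accordingly, Hasler, Hinrichs and Siebert \cite{HHS} obtained dressed one-particle states at arbitrary coupling outside a null set of momenta. Whether such exceptional momenta exist was left open.

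In this article, we show that they do, and we give a sharp constraint on the failure of differentiability. The overlap of two clouds with velocities $u,u'$ and infrared cutoff $\sigma$ decays like $\sigma^{\alpha(u,u')}$. We prove that the two velocities at a kink of the mass shell satisfy $\alpha\ge1$, for every coupling strength and every radial ultraviolet cutoff. Hence the radii of kinks are isolated. We then construct form factors with the physical infrared behavior for which a kink occurs, and $\alpha$ can be placed in any given interval above one. So the constant one is optimal, and the weak coupling picture is false in general: the massless model can have a first order phase transition in the total momentum.

The closest earlier results concern other models. For the Ising chain with $1/r^2$ interaction, Thouless \cite{Tho69} predicted a minimal jump of the magnetization by an energy-entropy argument. This was studied rigorously in \cite{SS81} and proved in \cite{ACCN88}. Long range order was established in \cite{FS82}, and down to the critical constant in \cite{IN88}. The corresponding transition of the spin boson model, where $\alpha$ is called the Kondo parameter, is treated in \cite{Leg87,Spo89,BHKP25}. The Nelson model has no spin, and we have no correlation inequalities or percolation representation for its velocity. We implement the idea of Thouless by exchanging pieces of two independent boson histories. For the existence of kinks, we first produce an effective two-level system and then follow it through all infrared scales. The latter step uses the shell-by-shell scheme of \cite{Piz03} and realizes the scaling picture of \cite{AYH70}.

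\subsection*{Structure and Notation}
The article is organized in the following way:
\begin{itemize}[label=-,itemsep=0pt]
\item Section \ref{sec:results} defines the model and states Theorems \ref{thm:jump} and \ref{thm:kink}.
\item Section \ref{sec:jump} proves the lower bound on jumps. It is independent of the later sections.
\item Section \ref{sec:doublet} shows that a pair of almost degenerate states with $\alpha>1$ becomes a kink when the infrared cutoff is removed.
\item Section \ref{sec:construction} constructs such a pair.
\item The appendices contain standard facts and some Fock space estimates.
\end{itemize}
We use these conventions:
\begin{itemize}[label=-,itemsep=0pt]
\item $a\wedge b=\min\{a,b\}$ and $a_+=\max\{a,0\}$. The open ball of radius $r$ around $0\in\R^3$ is $B_r$.
\item Operator inequalities are inequalities of quadratic forms. For a projection, $\Pi^\perp=1-\Pi$.
\item Statements in \cite{HHS} are numbered as in the arXiv version.
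\end{itemize}

\section{Main Results}\label{sec:results}

\subsection{Fock Space Notions}
For measurable $S\subset\R^3$, let $\cF_S$ be the bosonic Fock space over $L^2(S)$, with vacuum $\Omega$. For disjoint sets, $\cF_{S\cup S'}=\cF_S\otimes\cF_{S'}$. The field energy and momentum are $\Hf=\dG(|k|)$ and $\Pf=\dG(k)$, so $|\Pf|\le\Hf$. For real $f\in L^2$, put $\ph(f)=a(f)+a^*(f)$ and $W(f)=\e^{a^*(f)-a(f)}$. For real $f,g$ and a real multiplication operator $A$,
\begin{equation}\label{eq:weyl}
\begin{gathered}
W(f)\dG(A)W(f)^*=\dG(A)-\ph(Af)+\ip f{Af},\qquad W(f)\ph(g)W(f)^*=\ph(g)-2\ip fg,\\
\ip{W(f)\Omega}{W(g)\Omega}=\e^{-\|f-g\|^2/2}.
\end{gathered}
\end{equation}
If $A>0$, then $\pm\ph(f)\le\dG(A)+\ip f{A^{-1}f}$.

\subsection{The Nelson Model and Its Velocities}
Let $M>0$, and let $\Theta$ be one of the dispersion relations $\Theta_\nr(p)=p^2/2M$ and $\Theta_\sr(p)=\sqrt{p^2+M^2}$. On the form factor we assume:
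\begin{enumerate}[label=(H)]
\item $v:\R^3\to\R$ is radial, $(1+|k|)v\in L^2(\R^3)$, and $|k|v(k)^2\to\lambda^2$ as $k\to0$, for some $\lambda\ge0$.
\end{enumerate}
We call $\lambda$ the charge. The fiber Hamiltonians on $\cF_{\R^3}$ and the mass shell are
\[ H(P)=\Theta(P-\Pf)+\Hf+\ph(v),\qquad E(P)=\inf\sigma(H(P)). \]
The operators $H(P)$ are selfadjoint and lower-semibounded on a common domain \cite[Lemma 2.1]{HHS}. The Hessian of $\Theta$ lies between $0$ and $1/M$. Thus $P\mapsto H(P)-P^2/2M$ is concave, and
\begin{equation}\label{eq:taylor}
0\le H(P+q)-H(P)-q\cdot\nabla\Theta(P-\Pf)\le q^2/2M .
\end{equation}
So $E$ is radial and $E(P)-P^2/2M$ is concave. It is well known that $E(P)\ge E(0)$ \cite{Gro72} and that $E(P)\le E(P-k)+|k|$ \cite{Fro73}. In particular, $E$ is differentiable at $0$ and has Lipschitz constant at most one.

For $P\ne0$ and $\wh P=P/|P|$, we define the one-sided velocities
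\[ u_\pm(P)=\lim_{r\downarrow0}\frac{E(P\pm r\wh P)-E(P)}{\pm r}\,\wh P, \]
and we put $u_\pm(0)=0$. The superdifferential $\partial E(P)$ is the segment joining them. We call $P$ \emph{subluminal} if $|u_\pm(P)|<1$, and a \emph{kink} if $u_+(P)\ne u_-(P)$. The kinks are exactly the points at which $E$ is not differentiable.

\begin{lem}\label{lem:subluminal}
We have $|u_\pm(P)|\le|P|/M$. If $\Theta=\Theta_\sr$, every momentum is subluminal.
\end{lem}
\begin{proof}
For $u\in\partial E(P)$ and all $q$, we have $E(0)\le E(P+q)\le E(P)+u\cdot q+q^2/2M$. Hence $Mu^2/2\le E(P)-E(0)\le P^2/2M$. Now let $\Theta=\Theta_\sr$. At points of differentiability, \eqref{eq:taylor} shows that $\nabla E(P)$ is the limit of the expectations of $\nabla\Theta(P-\Pf)$ along a minimizing sequence. The expectations of $\Theta(P-\Pf)$ are eventually bounded by some $C$, locally uniformly in $P$. As $|\nabla\Theta|^2=1-M^2/\Theta^2$, Jensen's inequality gives $|\nabla E|^2\le1-M^2/C^2$. This bound passes to the one-sided velocities.
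\end{proof}

For $|u|<1$, the cloud of velocity $u$ is $f_u(k)=v(k)/(|k|-k\cdot u)$. Writing $f_u^\sigma=f_u\one_{\{|k|\ge\sigma\}}$, we have
\begin{equation}\label{eq:alpha}
\lim_{\sigma\downarrow0}\frac{\|f_u^\sigma-f_{u'}^\sigma\|^2}{2\log(1/\sigma)}=\alpha(u,u'):=\frac{\lambda^2}2\int_{S^2}\Big(\frac1{1-n\cdot u}-\frac1{1-n\cdot u'}\Big)^2\dd n .
\end{equation}
By \cite[Theorem 2.6 and Proposition 4.4]{HHS}, the operators $W(f_u^\sigma)H(P)W(f_u^\sigma)^*$ converge in the norm resolvent sense as $\sigma\downarrow0$. Their limit $\wh H(P;u)$ is the Hamiltonian in the non-Fock representation of velocity $u$. Its ground states are the dressed one-particle states. If $\alpha(u,u')>0$, the two representations are disjoint, because $f_u-f_{u'}\notin L^2$.

\subsection{Main Results}
Our first result is the lower bound on the jump at a kink. It is proved in Section \ref{sec:jump}.

\begin{thm}\label{thm:jump}
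Let $\Theta\in\{\Theta_\nr,\Theta_\sr\}$ and $M>0$, and assume {\upshape(H)}. Every subluminal kink $P$ satisfies
\[ \alpha\big(u_+(P),u_-(P)\big)\ge1 . \]
\end{thm}

\begin{cor}\label{cor:regular}
Under the same assumptions, the following holds.
\begin{enumerate}[label={\upshape(\roman*)},itemsep=0pt]
\item The set of subluminal momenta is open. It contains $B_M$, and it equals $\R^3$ if $\Theta=\Theta_\sr$. Each of its compact subsets meets only finitely many spheres of kinks. Off these spheres, $E$ is continuously differentiable on this set.
\item $E$ is continuously differentiable on the ball $|P|<M(1+4\pi\lambda^2)^{-1/2}$.
\end{enumerate}
\end{cor}
\begin{proof}
By Lemma \ref{lem:concave}, the set is open, and $|u_\pm|\le1-c$ on each compact subset. There $\alpha(u_+,u_-)\le C|u_+-u_-|^2$, so the jumps are bounded from below by Theorem \ref{thm:jump}. By concavity, their sum over a bounded set of radii is finite. A concave function which is differentiable on an open set is $C^1$ there. Together with Lemma \ref{lem:subluminal}, this proves (i). For (ii), put $\beta=|P|/M$. Since $(1-ux)^{-1}$ is monotone in $u$, Lemma \ref{lem:subluminal} gives
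\[ \alpha(u_+,u_-)\le\alpha(-\beta\wh P,\beta\wh P)=4\pi\lambda^2\Big(\frac1{1-\beta^2}-\frac{\operatorname{artanh}\beta}\beta\Big)\le\frac{4\pi\lambda^2\beta^2}{1-\beta^2}<1.\qedhere \]
\end{proof}

\begin{rem}
The ball in (ii) does not depend on the size or shape of the ultraviolet cutoff. In the normalization of electrodynamics, the fine structure constant $1/137$ corresponds to $4\pi\lambda^2=1/(137\pi)$. The radius is then larger than $0.998M$.
\end{rem}

Our second result shows that kinks occur and that Theorem \ref{thm:jump} is sharp. It follows from Propositions \ref{prop:limit} and \ref{prop:initial}, which are combined in Section \ref{sec:assembly}.

\begin{thm}\label{thm:kink}
Let $\Theta\in\{\Theta_\nr,\Theta_\sr\}$, $M>0$ and $1<a_1<a_2$. There is a form factor $v\ge0$ satisfying {\upshape(H)}, with $|k|^{1/2}v\in C_c^\infty(\R^3)$, such that $E$ has a subluminal kink $P_*$ with
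\[ a_1<\alpha\big(u_+(P_*),u_-(P_*)\big)<a_2 . \]
Both $\wh H(P_*;u_+(P_*))$ and $\wh H(P_*;u_-(P_*))$ have a ground state.
\end{thm}

\begin{rem}
At $P_*$ there are two dressed particles with equal energy and momentum, in different superselection sectors. The velocity jumps downwards, so $E$ is not convex. In the semi-relativistic model, the null set excluded in \cite[Theorem 2.12]{HHS} can therefore be non-empty.
\end{rem}

\begin{rem}
The form factor in Theorem \ref{thm:kink} is built for the purpose. It consists of an infrared tail and two bumps, and we do not prescribe its charge. In the non-relativistic case our kink has $|P_*|>M$. We do not decide whether kinks occur in $B_M$ in that case, whether they occur for $v=\lambda|k|^{-1/2}\one_{\{|k|\le\Lambda\}}$, or whether $\alpha=1$ is attained.
\end{rem}

\section{The Minimal Jump}\label{sec:jump}

In this section, we prove Theorem \ref{thm:jump}. We represent the semigroup by a gas of boson lines in imaginary time, for which the two velocities at a kink are two phases. An interface between them costs $\alpha\log L$ at scale $L$, while its position carries the entropy $\log L$. If $\alpha<1$, inserting interfaces would push the free energy below $E(P)$.

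We fix a subluminal kink $P$ and write $u_\pm=u_\pm(P)$ and $\alpha=\alpha(u_+,u_-)$. Constants $c,C>0$ depend only on $\Theta$, $v$ and $P$.

\subsection{The Gas of Boson Lines}
For $m>0$, let $H_m(Q)$ and $E_m(Q)$ be defined with $\omega_m(k)=\sqrt{k^2+m^2}$ in place of $|k|$. Then $E_m\downarrow E$ as $m\downarrow0$ \cite[Proposition 5.2]{HHS}.

\begin{lem}\label{lem:gap}
There is $c\in(0,\frac12)$ with $|u_\pm|\le1-c$ such that, for $(m,Q)$ close to $(0,P)$,
\begin{equation}\label{eq:cone}
E_m(Q-\xi)-E_m(Q)\ge-|\xi|+2c(|\xi|\wedge1)\qquad\text{for all }\xi\in\R^3 .
\end{equation}
Further, $E_m(Q)$ is a simple isolated eigenvalue. Its normalized eigenvector $\psi$ satisfies $\ip\Omega\psi\ne0$ and $\nabla E_m(Q)=\ip\psi{\nabla\Theta(Q-\Pf)\psi}$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:concave}, $E$ and $E_m$ have a Lipschitz constant smaller than one on a fixed ball around $P$, uniformly in small $m$. This proves \eqref{eq:cone} for small $\xi$. For the remaining $\xi$, use $E_m\ge E$, the global Lipschitz bound on $E$, and $E_m(Q)\to E(P)$. Hence Lemma \ref{lem:moller} applies. Finally, $\ip\Omega\psi$ is a positive multiple of $\ip{\e^{-H_m(Q)}\Omega}\psi$. This is non-zero, since the Dyson series shows that $\e^{-H_m(Q)}\Omega$ is strictly positive, in the sense of that lemma, on $\cF_{\{v\ne0\}}$.
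\end{proof}

Fix $T>0$. A \emph{line} is a pair $\ell=(I,k)$ of an interval $I=(s,t)\subset(0,T)$ and a momentum $k\in\R^3$. We equip the lines with the finite measure
\[ \nu(\mathrm d\ell)=v(k)^2\e^{-\omega_m(k)|I|}\dd s\dd t\dd k, \]
and finite sets $\gamma$ of lines with the measure $\Lambda=\sum_n\nu^{\otimes n}/n!$. Put
\[ P_\gamma(t)=\sum_{(I,k)\in\gamma}k\one_I(t),\qquad \cS_Q(\gamma)=\int_0^T\Theta(Q-P_\gamma(t))\dd t . \]
The Dyson series in $\ph(v)$ and Wick's theorem give (cf.\ \cite{DS25})
\begin{equation}\label{eq:dyson}
Z(Q):=\ip\Omega{\e^{-TH_m(Q)}\Omega}=\int\e^{-\cS_Q}\dd\Lambda .
\end{equation}
The same formula holds for a piecewise constant $Q(t)$, with the time-ordered product of semigroups on the left.

Let $\gamma$ be random with density $\e^{-\cS_Q}/Z(Q)$, and call $p(t)=\nabla\Theta(Q-P_\gamma(t))$ its velocity. We write $\|\cdot\|_2$ for the $L^2$-norm of a random variable. Put $K=H_m(Q)-E_m(Q)$, and let $\xi(t)$ be a step function supported in $[a,b]$. Bounding the semigroups on $[a,b]$ by their norms, we get
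\begin{equation}\label{eq:expbound}
\EE\,\e^{-\int[\Theta(Q-\xi-P_\gamma)-\Theta(Q-P_\gamma)]\dd t}\le A\,\e^{-\int[E_m(Q-\xi)-E_m(Q)]\dd t},
\quad A=\frac{\|\e^{-aK}\Omega\|\,\|\e^{-(T-b)K}\Omega\|}{\ip\Omega{\e^{-TK}\Omega}} .
\end{equation}
We always have $A\le|\ip\Omega\psi|^{-2}$. If $T_0=T_0(m,Q)$ is large, then $A\le2$ whenever $[a,b]$ lies in the \emph{bulk} $[T_0,T-T_0]$. Moreover, $\EE p(t)\to\nabla E_m(Q)$ as $t\to\infty$ and $T-t\to\infty$.

We compare $\gamma$ with the measure $\bar\nu(\mathrm d\ell)=v(k)^2\e^{-c(|k|\wedge1)|I|}\dd s\dd t\dd k$. By (H),
\begin{equation}\label{eq:moments}
\int v(k)^2|k|^j\e^{-c(|k|\wedge1)\tau}\dd k\le C(1+\tau)^{-2-j}\qquad\text{for }j=0,1,2,\ \tau\ge0 .
\end{equation}

\begin{lem}\label{lem:lines}
Let $X$ be the sum of $|k|$ over those lines of $\gamma$ in the bulk which have length at least $r$ and contain a given time. Then $\|X\|_2\le C(1+r)^{-1}$. If the lines are instead required to have an endpoint in a given interval of length $R\ge1$, then $\|X\|_2\le CR(1+r)^{-3/2}$. Without the restriction to the bulk, the bounds hold with $C$ depending on $m$ and $Q$. They also hold for Poisson processes with intensity at most $\bar\nu$.
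\end{lem}
\begin{proof}
The $n$-point correlation function of $\gamma$ with respect to $\nu^{\otimes n}$ is the left side of \eqref{eq:expbound} with $\xi=\sum_{i\le n}k_i\one_{I_i}$. By \eqref{eq:cone}, the first two factorial moment measures are thus at most $A\bar\nu$ and $A\bar\nu\otimes\bar\nu$. So $\EE X^2\le A(\int|k|\dd\bar\nu)^2+A\int|k|^2\dd\bar\nu$, with integrals over the lines in question. Among the lines of length $\tau$, the admissible starting points have measure at most $\tau$ in the first case and $2R$ in the second. Now use \eqref{eq:moments}.
\end{proof}

In particular, $\|p(t)\|_2\le C$ up to the effect of lines leaving the bulk. A line which contains $t$ and leaves the bulk is at least as long as the distance from $t$ to the complement of the bulk. By Lemma \ref{lem:lines}, such lines and the times outside the bulk contribute $O(\log T)$ to each time integral below. We will send $T\to\infty$ first, and we record these contributions as $o(T)$.

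\subsection{The Two Pure Phases}
Let $\gamma^\pm$ and $p^\pm$ denote the process and its velocity at a momentum $Q^\pm$.

\begin{lem}\label{lem:pure}
Let $\eta>0$. For all sufficiently large $R$ and all $L\ge R$, there are $m$, $Q^\pm$ and $T_0$ such that $|Q^\pm-P|\le1/L$ and
\begin{equation}\label{eq:pure}
|\EE p^\pm(t)-u_\pm|\le\frac1L,\qquad\Big\|\frac1R\int_Jp^\pm(t)\dd t-u_\pm\Big\|_2\le\eta
\end{equation}
for all $T$, all times $t$ in the bulk, and all intervals $J$ of length $R$ in the bulk.
\end{lem}
\begin{proof}
Choose points of differentiability $Q^\pm=P\pm r\wh P$ of $E$ with small $r>0$, then $m\le1/L$ small, and then $T_0$ large. By Lemma \ref{lem:concave}, this achieves the first bound.

Suppose that the second bound fails along a sequence with $R\to\infty$, and let $\bar p$ be the time average in it. For $\zeta\in\R^3$, apply \eqref{eq:expbound} with $\xi=R^{-1}\zeta\one_J$. Taylor's formula for $\Theta$ gives
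\[ \EE\,\e^{\zeta\cdot\bar p}\le2\exp\Big(\frac{\zeta^2}{2MR}+R\big[E_m(Q^\pm)-E_m(Q^\pm-\zeta/R)\big]\Big). \]
By Lemma \ref{lem:concave}, the upper limit of the exponent is at most $\max\{\zeta\cdot u_+,\zeta\cdot u_-\}$. So $|\bar p|^2$ is uniformly integrable, and every limit law of $\bar p$ is supported in the segment $\partial E(P)$. Its mean is the endpoint $u_\pm$, so it is the point mass there. This is a contradiction.
\end{proof}

\subsection{Exchanging the Phases}
We use the entropy $\Ent$ relative to $\Lambda$ from Lemma \ref{lem:entropy} and put $F(\gamma)=\Ent(\gamma)+\EE\,\cS_P(\gamma)$. Every random configuration satisfies
\begin{equation}\label{eq:variational}
F(\gamma)\ge-\log Z(P)\ge TE_m(P).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:jump}}]
Fix a small $\eta>0$ and $R$ as in Lemma \ref{lem:pure}, so large that $R^{-1}\log R\le\eta$. Let $L=2^BR$ and $T=2L(N+1)$ with integers $B,N\ge1$. Take $\gamma^+$ and $\gamma^-$ from Lemma \ref{lem:pure}, independent of each other. Independently, let $x=(x_1,\dots,x_N)$ be uniform on $\{0,\dots,2^B-1\}^N$.

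We cut $(0,T)$ at the times $t_j=2Lj+Rx_j$, which are at least $L$ apart. Let $\varsigma(t)\in\{+,-\}$ be $+$ on the first segment and change sign at each cut. Let $r(t)$ be the distance from $t$ to the nearest cut, and let $\cC$ be the set of lines containing a cut. For $\ell=(I,k)\in\cC$, put
\[ Y^\pm(\ell)=k\cdot u_\pm|I|,\qquad Y'(\ell)=\int_Ik\cdot u_{\varsigma(t)}\dd t,\qquad Y''(\ell)=\int_Ik\cdot u_{-\varsigma(t)}\dd t . \]
Each of these functions satisfies $\e^Y\nu\le\bar\nu$. The configuration $\gamma'$ consists of the lines of $\gamma^+$ contained in segments with $\varsigma=+$, the lines of $\gamma^-$ contained in segments with $\varsigma=-$, and an independent Poisson process $\kappa'$ on $\cC$ with intensity $\e^{Y'}\nu$. We define $\gamma''$ in the same way, using $-\varsigma$ and $Y''$.

\emph{Step 1: The free energy at fixed $x$.} By Lemma \ref{lem:entropy} (ii) and (iii),
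\begin{align*}
\Ent(\gamma')+\Ent(\gamma'')\le{}&\sum_\pm\Big(\Ent(\gamma^\pm)-\EE\sum_{\ell\in\gamma^\pm\cap\cC}Y^\pm(\ell)+\int_\cC\e^{Y^\pm}\dd\nu\Big)\\
&+\int_\cC\big((Y'-1)\e^{Y'}+(Y''-1)\e^{Y''}\big)\dd\nu .
\end{align*}
Write $P_\cC^\pm=P_{\gamma^\pm\cap\cC}$. At a time $t$ with label $\varsigma$,
\[ P-P_{\gamma'}=Q^\varsigma-P_{\gamma^\varsigma}+d',\qquad d'=P-Q^\varsigma+P^\varsigma_\cC-P_{\kappa'} . \]
By Lemma \ref{lem:lines},
\begin{equation}\label{eq:d}
\|d'(t)\|_2\le1/L+C(1+r(t))^{-1},
\end{equation}
and hence $\int\EE|d'|^2\dd t\le CN$. We use
\[ \Theta(P-P_{\gamma'})\le\Theta(Q^\varsigma-P_{\gamma^\varsigma})+p^\varsigma\cdot d'+|d'|^2/2M . \]
Since $\kappa'$ is independent of $p^\varsigma$, the first bound in \eqref{eq:pure} shows that
\[ \int\EE\,p^\varsigma\cdot P_{\kappa'}\dd t=\int_\cC Y'\e^{Y'}\dd\nu+O(N)+o(T) . \]
We treat $\gamma''$ alike. At each time, each of the two labels then occurs exactly once. Adding entropy and action, and using Lemma \ref{lem:entropy} (i) for $\gamma^\pm$, we obtain
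\begin{equation}\label{eq:exchange}
\begin{aligned}
F(\gamma')+F(\gamma'')\le{}&-\log Z(Q^+)-\log Z(Q^-)+\int_\cC\big(\e^{Y^+}+\e^{Y^-}-\e^{Y'}-\e^{Y''}\big)\dd\nu\\
&+\sum_\pm\EE\int_0^T(p^\pm-u_\pm)\cdot P^\pm_\cC\dd t+CN+o(T).
\end{aligned}
\end{equation}

\emph{Step 2: The cost of the cuts.} By \eqref{eq:moments}, lines longer than $L$ contribute at most $CT/L\le CN$ to the integral over $\cC$. Every other line in $\cC$ contains exactly one cut, which divides it into parts of lengths $a,b\le L$. For such a line, the integrand equals
\[ (\e^{ak\cdot u_+}-\e^{ak\cdot u_-})(\e^{bk\cdot u_+}-\e^{bk\cdot u_-})\ge0 . \]
So each cut contributes at most
\[ \int v(k)^2\Big(\int_0^L\e^{-a|k|}\big(\e^{ak\cdot u_+}-\e^{ak\cdot u_-}\big)\dd a\Big)^2\dd k\le\|f^{1/L}_{u_+}-f^{1/L}_{u_-}\|^2+L^2\int_{B_{1/L}}v^2\dd k . \]
By \eqref{eq:alpha}, this is $(2\alpha+o_L(1))\log L$, where $o_L(1)\to0$ as $L\to\infty$.

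For the time integral in \eqref{eq:exchange}, divide $(0,T)$ into blocks $J$ of length $R$, with midpoints $t_J$. By \eqref{eq:pure} and Lemma \ref{lem:lines},
\[ \Big|\EE\int_J(p^\pm-u_\pm)\cdot P^\pm_\cC(t_J)\dd t\Big|\le\frac{C\eta R}{1+r(t_J)} . \]
For $t\in J$, the difference $P^\pm_\cC(t)-P^\pm_\cC(t_J)$ involves only lines which contain a cut and have an endpoint in $J$. So its $L^2$-norm is at most $C_R(1+r(t_J))^{-3/2}$. Summing over the blocks bounds the time integral by $N(C\eta\log L+C_R)+o(T)$.

Finally, $Z(Q^\pm)\ge|\ip\Omega{\psi^\pm}|^2\e^{-TE_m(Q^\pm)}$, where $\psi^\pm$ are the ground states, and $|E_m(Q^\pm)-E_m(P)|\le1/L$. Uniformly in $x$, the right side of \eqref{eq:exchange} is therefore at most
\begin{equation}\label{eq:cost}
2TE_m(P)+N\big[(2\alpha+C\eta+o_L(1))\log L+C_R\big]+o(T).
\end{equation}

\emph{Step 3: The entropy of the cuts.} We show that $x$ can almost be read off from $\gamma'$. By \eqref{eq:pure} and \eqref{eq:d}, the average of $\nabla\Theta(P-P_{\gamma'}(t))$ over a block with label $\varsigma$ is within $C\eta$ of $u_\varsigma$ in $L^2$. This holds for each fixed $x$ and for all but $o(T)$ blocks. Since $u_+\ne u_-$, the label of such a block can be guessed from $\gamma'$ with error probability at most $C\eta$.

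Given the leading binary digits of $x_j$, the next digit tells whether $x_j\ge n$ for a known integer $n\ge1$. This happens if and only if the block $(2Lj+R(n-1),2Lj+Rn)$ has the label of the segment preceding $t_j$. By the chain rule and Fano's inequality, the conditional Shannon entropy satisfies
\[ \mathsf H(x\,|\,\gamma')\le NB\,h(C\eta)+o(T), \]
where $h$ is the binary entropy function. By Lemma \ref{lem:entropy} (iv), averaging over $x$ lowers $F(\gamma')$ by at least $NB(\log2-h(C\eta))-o(T)$, compared with the mean of its values at fixed $x$. The same holds for $\gamma''$.

\emph{Step 4: Conclusion.} Apply \eqref{eq:variational} to both averaged configurations and compare with \eqref{eq:cost}. Dividing by $N$ and sending $N\to\infty$ gives
\[ 2B\big(\log2-h(C\eta)\big)\le(2\alpha+C\eta+o_L(1))\log(2^BR)+C_R . \]
Letting $B\to\infty$ and then $\eta\downarrow0$, we find $\alpha\ge1$.
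\end{proof}

\section{Stability of Doublets}\label{sec:doublet}

In this section, we consider two almost degenerate lowest states with different velocities. Lowering the infrared cutoff by a factor $\theta$ multiplies the tunneling between them by about $\theta^\alpha$, and the gap above them by $\theta$. For $\alpha>1$, the two states therefore decouple.

For a radial set $S$, let $H_S(P)$ be the Hamiltonian on $\cF_S$ with form factor $v\one_S$, and let $E_S(P)$ be the bottom of its spectrum. If $S'$ is disjoint from $S$ and $\Hs,\Ps,\phs$ denote $\Hf,\Pf,\ph(v\one_{S'})$ on $\cF_{S'}$, then
\begin{equation}\label{eq:split}
H_{S\cup S'}(P)=H_S(P-\Ps)+\Hs+\phs .
\end{equation}
We fix a unit vector $\ax$, a velocity $u_0\in\R\ax$ with $|u_0|<1$, a charge $\lambda>0$ and a number $a>1$. We put $\rho=1-|u_0|$ and $\eta_0=\rho/200$. Constants $c,C>0$ depend only on these data and on $M$. Constants $C_\theta$ may also depend on $\theta$.

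\subsection{Doublets}
\begin{defn}\label{def:doublet}
Let $P,u_+,u_-\in\R\ax$, $0<\sigma\le\eps^2$ and $|u_\pm-u_0|\le\eta\le\eta_0$. Let $S\subset\{|k|\ge\sigma\}$. Abbreviate
\[ \mathsf H(q)=H_S(P+q)-E_S(P),\qquad K=\mathsf H(0),\qquad w=\nabla\Theta(P-\Pf),\qquad L=\eps^{-1/4}. \]
We call $H_S(P)$ a \emph{doublet} with parameters $(\sigma,\eps,u_\pm,\eta)$ if the following holds.
\begin{enumerate}[label=(D\arabic*),itemsep=0pt]
\item There are orthonormal vectors $\psi_\pm$, invariant under rotations around $\ax$, whose span is $K$-invariant. The projection $\Pi$ onto it satisfies $\|K\Pi\|\le\eps\sigma$ and $\Pi w\psi_\pm=u_\pm\psi_\pm$.
\item $|\ip\chi{w\psi_\pm}|^2\le\eps^{3/2}\sigma^{-1}\ip\chi{K\chi}$ for $\chi\in\Ran\Pi^\perp$.
\item There are orthogonal projections $\tau_\pm$ with $\tau_++\tau_-=1$ and $\tau_\pm\psi_\pm=\psi_\pm$ such that, with $U=u_+\tau_++u_-\tau_-$, we have $\mathsf H(q)-q\cdot U\ge\rho\sigma/8$ on $\Ran\Pi^\perp$ for $|q|\le L\sigma$.
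\item $\mathsf H(q)\ge u_0\cdot q-\eta|q|-\sigma$ for all $q\in\R^3$.
\end{enumerate}
\end{defn}
Note that $\tau_\pm$ commute with $\Pi$. We first combine the four conditions into one inequality.

\begin{lem}\label{lem:global}
Put $\langle y\rangle=1+|y|/M$ and $\cK(y)=(\sigma+\langle y\rangle^{-1}K)\Pi^\perp$. If $\eps$ is small, a doublet satisfies
\begin{equation}\label{eq:global}
\mathsf H(y)\ge y\cdot U+c\,\cK(y)-C\eps\sigma-8\eta_0(|y|-L\sigma/4)_+\qquad\text{for all }y\in\R^3 .
\end{equation}
\end{lem}
\begin{proof}
Let $|y|\le L\sigma/2$. By \eqref{eq:taylor}, $\mathsf H(y)-y\cdot U\ge K+y\cdot(w-U)$. The right side is non-negative on $\Ran\Pi$. On $\Ran\Pi^\perp$ it is at least $\frac12K+\rho\sigma/16-Cy^2$, by (D3) at $q=2y$ and \eqref{eq:taylor}. By (D2), its off-diagonal part is at least $-\frac14K\Pi^\perp-C\eps^{3/2}y^2/\sigma$. Both error terms are $O(\eps\sigma)$.

Let $|y|>L\sigma/2$ and $t=\eta_0/\langle y\rangle$. Concavity of $\mathsf H(y)-y^2/2M$ and (D4) give
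\[ \mathsf H(y)\ge(1-t)\mathsf H\Big(\frac y{1-t}\Big)+tK-\frac{ty^2}{2M(1-t)}\ge y\cdot U+tK-\sigma-3\eta_0|y| . \]
It remains to note that $2\sigma\le\eta_0|y|$ and $|y|\le2(|y|-L\sigma/4)$.
\end{proof}

\subsection{Adding One Shell}
From now on, we assume that
\begin{equation}\label{eq:tail}
0\le v(k)\le\lambda|k|^{-1/2}\ \text{ on }B_\sigma,\qquad\text{with equality on }B_{\sigma/2}.
\end{equation}

\begin{prop}\label{prop:step}
There are $\theta\in(0,\frac1{32})$ and $\eps_0>0$ with the following property. Let $H_S(P)$ be a doublet with $\eps\le\eps_0$, $\eta\le\frac34\eta_0$ and $\alpha(u_+,u_-)\ge a$. Let $S'=\{\theta\sigma\le|k|<\sigma\}$. Then there is $P'\in\R\ax$ such that $H_{S\cup S'}(P')$ is a doublet with parameters $\sigma'=\theta\sigma$, $\eps'=\eps/2$, $u'_\pm$ and $\eta'=\eta+C\eps^{1/4}$. With $\Omega_\pm=W(f_{u_\pm}\one_{S'})^*\Omega$,
\[ |P'-P|\le C\sigma,\qquad|u'_\pm-u_\pm|\le C_\theta\eps^{3/2},\qquad\|\psi'_\pm-\psi_\pm\otimes\Omega_\pm\|\le C_\theta\eps^{3/4}. \]
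\end{prop}
\begin{proof}
We choose $\theta$ small and then $\eps_0$ small depending on $\theta$. It is essential that $c$ and $C$ do not depend on $\theta$.

\emph{Step 1: The new momentum.} By \eqref{eq:weyl}, with $c_\pm=\ip{f_{u_\pm}\one_{S'}}v\le C\sigma$,
\[ D_\pm:=\Hs-u_\pm\cdot\Ps+\phs+c_\pm=W(f_{u_\pm}\one_{S'})^*\dG(|k|-k\cdot u_\pm)W(f_{u_\pm}\one_{S'}). \]
This operator annihilates $\Omega_\pm$ and is at least $\rho\sigma'/2$ on the orthogonal complement. Put $D=\sum_\pm\tau_\pm\otimes D_\pm$. Since $|u_+-u_-|\ge c$, there are $q_0\in\R\ax$ and $z_0\in\R$ of size at most $C\sigma$ with
\begin{equation}\label{eq:tuning}
\ip{\psi_\pm}{K\psi_\pm}+u_\pm\cdot q_0-c_\pm=z_0\qquad\text{for both signs}.
\end{equation}
We set $P'=P+q_0$, $y=q_0-\Ps$ and $w'=\nabla\Theta(P'-\Pf)$, the latter on $\cF_{S\cup S'}$. By \eqref{eq:split},
\[ \wt H(q):=H_{S\cup S'}(P'+q)-E_S(P)-z_0=\mathsf H(y+q)+\Hs+\phs-z_0 . \]
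We write $\wt H=\wt H(0)$. Let $\Pi_0$ project onto the span of $\phi_\pm=\psi_\pm\otimes\Omega_\pm$, and let $\Pi_1=\Pi\one_{\{D\le\sigma\}}$. Both commute with $D$ and $U$.

\emph{Step 2: Lower bounds.} Let $|q|\le L\sigma/16$. Then $(|y+q|-L\sigma/4)_+\le(\Hs-L\sigma/8)_+$. We apply \eqref{eq:global} on the spectral fibers of $\Ps$. With \eqref{eq:tuning} and Lemma \ref{lem:shell}, we obtain
\begin{equation}\label{eq:B}
\wt H(q)\ge q\cdot U+\tfrac12D+c\,\cK(y+q)-C\sigma/L\ge q\cdot U+\tfrac\rho4\sigma'\Pi_0^\perp-C\sigma/L .
\end{equation}
Define $\|\chi\|_*^2=\ip\chi{(\wt H+\sigma')\chi}$. By \eqref{eq:B},
\begin{equation}\label{eq:star}
\sigma'\|\chi\|^2+\sigma\|\Pi_1^\perp\chi\|^2+\|\cK(y)^{1/2}\chi\|^2\le C\|\chi\|_*^2 .
\end{equation}
On $\Ran\Pi_0^\perp$ we have $\wt H\ge\rho\sigma'/5$, and hence $\ip\chi{\wt H\chi}\ge c\|\chi\|_*^2$. Taking $|q|=\sigma$ in \eqref{eq:B} and using \eqref{eq:taylor}, we find $-q\cdot(w'-U)\le\wt H+\sigma'$. Therefore
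\begin{equation}\label{eq:wform}
|\ip{\chi'}{(w'-U)\chi}|\le C\sigma^{-1}\|\chi'\|_*\|\chi\|_* .
\end{equation}

\emph{Step 3: Vectors of low energy.} Let $\chi=\sum_\pm\psi_\pm\otimes\chi_\pm$ be a unit vector in $\Ran\Pi_1$. By Lemma \ref{lem:shell}, $\||y|^j\chi_\pm\|\le C\sigma^j$ for $j=1,2$. Put $\zeta_\pm=\Pi^\perp w\psi_\pm$. By \eqref{eq:taylor} and \eqref{eq:tuning},
\begin{align}
(\wt H-D)\chi&=\sum_\pm\Big(\ip{\psi_\mp}{K\psi_\pm}\,\psi_\mp\otimes\chi_\pm+\sum_{j=1}^3\zeta_{\pm,j}\otimes y_j\chi_\pm\Big)+O(\sigma^2),\label{eq:residual}\\
(w'-U)\chi&=\sum_\pm\zeta_\pm\otimes\chi_\pm+O(\sigma).\label{eq:wresidual}
\end{align}
To estimate the terms with $\zeta_\pm$, we use (D2) on the fibers of $\Ps$ and move the weight $\langle y\rangle^{1/2}$ onto $\chi_\pm$. With \eqref{eq:star}, this gives, for all $\chi'$,
\begin{equation}\label{eq:Q}
\begin{gathered}
\|\Pi(\wt H-D)\chi\|\le C\eps\sigma,\qquad|\ip{\chi'}{(\wt H-D)\chi}|\le C\eps^{3/4}\sigma^{1/2}\|\chi'\|_*,\\
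|\ip{\chi'}{(w'-U)\chi}|\le C\eps^{3/4}\sigma^{-1/2}\|\chi'\|_* .
\end{gathered}
\end{equation}

\emph{Step 4: The splitting.} By \eqref{eq:weyl} and \eqref{eq:tail}, $|\ip{\Omega_+}{\Omega_-}|\le(2\theta)^a$. So \eqref{eq:residual} yields
\[ \|\Pi_0\wt H\Pi_0\|\le\mu_0:=(2\theta)^a\eps\sigma+C\sigma^2 . \]
By the min-max principle, the spectrum of $\wt H$ below $\rho\sigma'/5$ consists of exactly two eigenvalues, counted with multiplicity, and both are at most $\mu_0$. Split a unit vector as $\phi+\xi$ with $\phi\in\Ran\Pi_0$ and $\xi\in\Ran\Pi_0^\perp$. By \eqref{eq:Q}, its energy is at least
\[ -\mu_0-C\eps^{3/4}\sigma^{1/2}\|\xi\|_*+c\|\xi\|_*^2\ge-\mu_0-C\eps^{3/2}\sigma . \]
Since $a>1$, we can choose $\theta$ with $(2\theta)^a\le\theta/8$. Let $\Pi'$ be the spectral projection of the two eigenvalues, and let $K'=\wt H-\inf\sigma(\wt H)$. Then
\begin{equation}\label{eq:splitting}
\|\wt H\Pi'\|\le\tfrac14\eps\sigma',\qquad\|K'\Pi'\|\le\eps'\sigma' .
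\end{equation}

\emph{Step 5: The new vectors.} Let $\psi'=\phi+\xi$ be a unit vector in $\Ran\Pi'$, split as before. Then $c\|\xi\|_*^2\le\ip\xi{\wt H\psi'}-\ip\xi{\wt H\phi}$. Further, $\chi=\Pi_1\xi$ satisfies
\[ c\sigma'\|\chi\|^2\le\ip{\psi'}{D\chi}=\ip{\wt H\psi'}\chi-\ip{\phi+\xi}{(\wt H-D)\chi} . \]
Using \eqref{eq:Q} and \eqref{eq:splitting} in these two inequalities, we find in turn
\begin{equation}\label{eq:xi}
\|\xi\|_*\le C\eps^{3/4}\sigma^{1/2},\qquad\|\Pi_1\xi\|\le C_\theta\eps .
\end{equation}
In particular, $\|\xi\|\le C_\theta\eps^{3/4}$, so $\Pi_0$ maps $\Ran\Pi'$ bijectively onto $\Ran\Pi_0$. Rotations around $\ax$ commute with both projections. Hence all vectors in $\Ran\Pi'$ are invariant, and $\Pi'w'\Pi'$ has only a component along $\ax$.

Consider the basis of $\Ran\Pi'$ which $\Pi_0$ maps to $\phi_\pm$. Its Gram matrix is $1+O(C_\theta\eps^{3/2})$. By \eqref{eq:wform}, \eqref{eq:wresidual}, \eqref{eq:Q} and \eqref{eq:xi}, the matrix of $w'$ in this basis is $\operatorname{diag}(u_+,u_-)+O(C_\theta\eps^{3/2})$. Thus $\Pi'w'\Pi'$ has eigenvalues $u_\pm'$ and orthonormal eigenvectors $\psi'_\pm$ with
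\begin{equation}\label{eq:newbasis}
|u'_\pm-u_\pm|+\|\Pi_0\psi'_\pm-\phi_\pm\|\le C_\theta\eps^{3/2} .
\end{equation}
This proves (D1) and the estimates in the proposition.

\emph{Step 6: The remaining conditions.} Let $\chi'\in\Ran\Pi'^\perp$. Then $\|\chi'\|_*^2\le C\ip{\chi'}{K'\chi'}$ and
\[ \ip{\chi'}{w'\psi'_\pm}=\ip{\chi'}{(w'-U)\psi'_\pm}+\ip{\chi'}{(U-u_\pm)\psi'_\pm}. \]
The first term is at most $C\eps^{3/4}\sigma^{-1/2}\|\chi'\|_*$, by \eqref{eq:wform}, \eqref{eq:Q} and \eqref{eq:xi}. In the second term, we use $(U-u_\pm)\phi_\pm=0$ and insert $1=\Pi_1+\Pi_1^\perp$. By \eqref{eq:star}, \eqref{eq:xi} and \eqref{eq:newbasis}, it is at most $C_\theta\eps\|\chi'\|+C\eps^{3/4}\sigma^{-1/2}\|\chi'\|_*$. Altogether,
\[ |\ip{\chi'}{w'\psi'_\pm}|^2\le C\theta\,\eps^{3/2}\sigma'^{-1}\ip{\chi'}{K'\chi'} . \]
This gives (D2) if $C\theta\le2^{-3/2}$.

There is a unitary $V$ with $V\phi_\pm=\psi'_\pm$ and $\|V-1\|\le C_\theta\eps^{3/4}$. Put $\tau'_\pm=V(\tau_\pm\otimes1)V^*$, so that $\|U'-U\|\le C_\theta\eps^{3/4}$. With $L'=\eps'^{-1/4}$, we have $L'\sigma'\le L\sigma/16$. For $|q|\le L'\sigma'$, \eqref{eq:B} shows that on $\Ran\Pi'^\perp$
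\[ \wt H(q)-\inf\sigma(\wt H)-q\cdot U'\ge\tfrac\rho4\sigma'-C_\theta\eps^{1/4}\sigma'\ge\tfrac\rho8\sigma' . \]
This is (D3).

For $|q|\le L\sigma/16$, (D4) follows from \eqref{eq:B}. For larger $q$, the old condition (D4) gives
\[ \wt H(q)\ge u_0\cdot q-\eta|q|-C\sigma+\tfrac\rho2\Hs+\phs\ge u_0\cdot q-\eta|q|-C\sigma . \]
Since $\sigma\le16\eps^{1/4}|q|$ in this case, the proof is complete.
\end{proof}

\subsection{The Infrared Limit}
\begin{prop}\label{prop:limit}
Let $a'>a$ and let $\eps$ be sufficiently small. Let $H_S(P)$ be a doublet with $\eta\le\eta_0/2$ and $\alpha(u_+,u_-)\ge a'$. Assume {\upshape(H)} and \eqref{eq:tail}, and let $v$ vanish outside $S\cup B_\sigma$. Then $E$ has a subluminal kink $P_*$ whose one-sided velocities $u^*_\pm$ satisfy $|u^*_\pm-u_\pm|\le C\eps^{3/2}$. Both operators $\wh H(P_*;u^*_\pm)$ have a ground state.
\end{prop}
\begin{proof}
From now on $\theta$ is fixed. The changes of $u_\pm$ and $\eta$ in Proposition \ref{prop:step} are summable, so we can iterate it indefinitely. We obtain doublets $H_{S_n}(P_n)$ with $\sigma_n=\theta^n\sigma$, $\eps_n=2^{-n}\eps$ and $L_n\to\infty$. There are limits with $|P_n-P_*|\le C\sigma_n$ and $|u^n_\pm-u^*_\pm|\le C\eps_n^{3/2}$.

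The trial vectors $\psi^n_\pm\otimes\Omega$ and \eqref{eq:taylor} give
\[ E(P_n+q)\le E_{S_n}(P_n)+\min_\pm u^n_\pm\cdot q+\sigma_n+q^2/2M . \]
For a lower bound, use \eqref{eq:split} with $S'=\R^3\setminus S_n$. The function
\[ G_n(y)=\min_\pm u^n_\pm\cdot y-8\eta_0(|y|-L_n\sigma_n/4)_+ \]
has Lipschitz constant at most $1-\rho/2$. On $S'$, the form factor is supported in $B_{\sigma_n}$. So \eqref{eq:global} yields
\[ H(P_n+q)-E_{S_n}(P_n)\ge G_n(q)-C\sigma_n+\tfrac\rho2\Hs+\phs\ge G_n(q)-C\sigma_n . \]
Since $E$ is Lipschitz continuous, we conclude that $|E_{S_n}(P_n)-E(P_*)|\le C\sigma_n$ and
\[ \Big|E(P_*+q)-E(P_*)-\min_\pm u^n_\pm\cdot q\Big|\le C\sigma_n\qquad\text{for }|q|\le L_n\sigma_n/4 . \]
Take $|q|=L_n\sigma_n/4$, divide by $|q|$ and let $n\to\infty$. The directional derivative of $E$ at $P_*$ in direction $q$ is thus $\min_\pm u^*_\pm\cdot q$. This identifies $u^*_\pm$ as the one-sided velocities.

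Fix a sign, and put $W_n=W(f^{\sigma_n}_{u^*_\pm})$ and $\Psi_n=W_n(\psi^n_\pm\otimes\Omega)$. On the shell $\sigma_{n+1}\le|k|<\sigma_n$, the difference $f_{u^n_\pm}-f_{u^*_\pm}$ has norm at most $C\eps_n^{3/2}$. By Proposition \ref{prop:step}, $\|\Psi_{n+1}-\Psi_n\|\le C\eps_n^{3/4}$, so $\Psi_n$ converges to a unit vector $\Psi$. The non-negative operators $A_n=W_nH(P_*)W_n^*-E(P_*)$ converge to $A=\wh H(P_*;u^*_\pm)-E(P_*)$ in the norm resolvent sense. Moreover, $\ip{\Psi_n}{A_n\Psi_n}\le C\sigma_n$. Hence $\ip\Psi{(A+1)^{-1}\Psi}=1$, which means $A\Psi=0$.
\end{proof}

\section{Construction of a Doublet}\label{sec:construction}

In this section, we build a doublet in two steps. Weakly coupled hard bosons make the mass shell non-convex. A heavy cloud of softer bosons then gives two different velocities the same total energy and momentum.

The dilation $k\mapsto bk$ changes $M$ to $bM$ and $v$ to $b^{-1/2}v(\cdot/b)$. It preserves the charge and the velocities. It therefore suffices to treat one value of $M$ for each model. We fix a radial function $0\le\varkappa\in C_c^\infty(\{1<|k|<2\})$ with $\varkappa\ne0$, and we identify a number $u$ with the velocity $u\ax$.

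\subsection{A Non-Convex Mass Shell}
Let $S_1=\{|k|\ge1\}$ and $v=g\varkappa$ on $S_1$. We write $H_1=H_{S_1}$ and $E_1=E_{S_1}$.

\begin{lem}\label{lem:hard}
For suitable $g,M>0$, there are $u_0\in(0,1)$, $c_0\in\R$ and $0<r_-<r_+$ with the following properties. The function $E_1(Q)-c_0-u_0Q\cdot\ax$ is non-negative and tends to infinity as $|Q|\to\infty$. Its zeros lie on $\R\ax$, and $r_-\ax$ and $r_+\ax$ are consecutive zeros. Near these two points, $E_1$ is analytic and strictly convex, and $E_1(Q)$ is a simple isolated eigenvalue.
\end{lem}
\begin{proof}
Write $E_1(r)=E_1(r\ax)$ for $r\in\R$. We first find $\bar r$ at which $E_1$ lies strictly above a chord.

For $\Theta_\nr$, take $M=1$. At $g=0$, the vacuum gives $E_1(1)\le\frac12$, and one boson gives $E_1(2)\le\frac32$. States containing bosons have field energy $t\ge1$. At momentum $\frac32$, their energy is at least $\frac12(\frac32-t)_+^2+t\ge\frac98$. So $E_1(\frac32)=\frac98>\frac12(E_1(1)+E_1(2))$. This strict inequality persists for small $g>0$, and we put $\bar r=\frac32$.

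For $\Theta_\sr$, first take $M=0$. For $0\le r<1$, the vacuum is an isolated ground state at $g=0$. Perturbation theory gives $E_1(r)=r-g^2\Sigma(r)+O(g^4)$, where an angular integration shows
\[ \Sigma(r)=\int\frac{\varkappa(k)^2\dd k}{|r\ax-k|+|k|-r}=\int\frac{\varkappa(k)^2}{2|k|}\Big(1+\sum_{n\ge1}\frac{(r/|k|)^n}{n(n+1)}\Big)\dd k . \]
This function is strictly convex. So $E_1(\frac14)>\frac12(E_1(0)+E_1(\frac12))$ for small $g>0$. The inequality persists for small $M>0$, and we put $\bar r=\frac14$.

Let $c_0+u_0r$ be a supporting line at $\bar r$ of the convex envelope of the even function $E_1$. For $0<t<1$, we have
\begin{equation}\label{eq:growth}
E_1(r)\ge t|r|+\inf_p\big(\Theta(p)-t|p|\big)-Cg^2/(1-t).
\end{equation}
With $t=\frac12$, this shows that the envelope at $\bar r$ exceeds $E_1(0)$, if $g$ (and $M$ in the second case) is small. Hence $u_0>0$.

To see that $u_0<1$, consider the direct integral of $H_1(Q)-u\cdot Q$ over $Q$ in the position representation. As a trial state, take a Gaussian $\phi(x)$ times the optimal coherent state. With $\varrho(k)=\int|\phi(x)|^2\e^{\mathrm ik\cdot x}\dd x>0$, this gives
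\[ \inf_Q\big(E_1(Q)-u\cdot Q\big)\le C-g^2\int\frac{\varkappa(k)^2\varrho(k)^2}{|k|-k\cdot u}\dd k\ \longrightarrow\ -\infty\qquad\text{as }|u|\uparrow1 . \]
This is incompatible with $E_1(Q)\ge c_0+|Q|$.

By \eqref{eq:growth}, $E_1(r)-c_0-u_0r\to\infty$ as $|r|\to\infty$. So the line touches $E_1$ on both sides of $\bar r$, but not at $\bar r$. Let $r_\pm$ be the nearest contact points. They are positive, because $E_1$ is even and $E_1(r)\le E_1(0)+r^2/2M$. As $E_1(Q)\ge c_0+u_0|Q|$, all zeros in $\R^3$ lie on the axis.

Let $\wt\omega$ be a smooth, convex, radial and strictly positive function which equals $|k|$ on $S_1$. It is subadditive, and $\wt\omega\ge|k|$. Consider the model on $\cF_{\R^3}$ with boson dispersion $\wt\omega$ and form factor $g\varkappa$. It has $H_1(Q)$ as a direct summand, and the additional bosons are free. So its mass shell $\wt E$ satisfies $c_0+u_0Q\cdot\ax\le\wt E(Q)\le E_1(Q)$. At a contact point $Q$, it follows that $\wt E(Q-k)+\wt\omega(k)\ge\wt E(Q)+(1-u_0)\inf\wt\omega$. By Lemma \ref{lem:moller}, $E_1(Q)$ is a simple isolated eigenvalue, and $E_1$ is analytic nearby. The function $E_1(r)-c_0-u_0r$ has a zero of finite order at $r_\pm$, since it is positive in between. So $E_1''>0$ in a punctured neighborhood of $r_\pm$. As also $E_1'>0$ there, the radial function $E_1(Q)$ is strictly convex near $r_\pm\ax$.
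\end{proof}

\subsection{A Heavy Cloud}
We use $u_0$ from Lemma \ref{lem:hard} in Definition \ref{def:doublet}. For $\mu>0$ and small $s>0$, let $S_2=\{s\le|k|\le2s\}$ and $v=\sqrt\mu\,s^{-1}\varkappa(\cdot/s)$ on $S_2$. We put $S=S_1\cup S_2$.

\begin{prop}\label{prop:initial}
There are $\mu>0$ and velocities $u_+<u_-$ such that the following holds for every $\eps>0$. For all sufficiently small $s$, there are $P_s\in\R\ax$ and $\sigma<s$ such that $H_S(P_s)$ is a doublet with parameters $(\sigma,\eps,u^s_\pm,\eta_0/2)$. Moreover, $u^s_\pm\to u_\pm$ as $s\to0$.
\end{prop}
\begin{proof}
Constants in this proof are independent of $s$.

\emph{Step 1: The classical problem.} Choose overlapping half-spaces $\cO_-=\{Q\cdot\ax\le r'\}$ and $\cO_+=\{Q\cdot\ax\ge r''\}$ with $r_-<r''<r'<r_+$. Let $0<\delta\le\eta_0/6$ be small. For $u\in[u_0,u_0+\delta]$ in the case $-$, and $u\in[u_0-\delta,u_0]$ in the case $+$, put
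\[ m_\pm(u)=\min_{Q\in\cO_\pm}\big(E_1(Q)-uQ\cdot\ax\big). \]
Among the zeros in $\cO_\pm$ from Lemma \ref{lem:hard}, the tilt $u-u_0$ favors $r_\pm\ax$. So the minimum is attained at a point $r_\pm(u)\ax$ close to $r_\pm\ax$. By strict convexity, $r_\pm(u)$ is continuous. Note that $m_\pm(u_0)=c_0$.

The function $J(u)=\int\varkappa(k)^2(|k|-uk\cdot\ax)^{-1}\dd k$ is strictly convex. For $u_-\in[u_0,u_0+\delta]$ and $u_+=u_--\delta$, the two equations
\[ r_\pm(u_\pm)+\mu J'(u_\pm)=p \]
thus determine $\mu>0$ and $p$, continuously in $u_-$. They imply that $u_\pm$ maximizes the concave function $m_\pm(u)+up-\mu J(u)$. Call the maximum $\cE_\pm$. The two functions agree at $u_0$. Hence $\cE_-\le\cE_+$ if $u_-=u_0$, and $\cE_+\le\cE_-$ if $u_+=u_0$. We fix $u_-$ such that $\cE_+=\cE_-=:\cE$, and we put $P=p\ax$ and $Q_\pm=r_\pm(u_\pm)\ax$.

Let $G_\pm(Q)=E_1(Q)-u_\pm\cdot Q-m_\pm(u_\pm)$ on $\cO_\pm$, and $G_\pm=0$ elsewhere. Then $G_\pm\ge0$. With its Hessian $\mathsf G_\pm\ge0$ at $Q_\pm$, we have
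\begin{equation}\label{eq:cubic}
|G_\pm(Q_\pm+y)-\tfrac12y\cdot\mathsf G_\pm y|\le C|y|^3\qquad\text{for all }y\in\R^3 .
\end{equation}

\emph{Step 2: Localization.} Apply \eqref{eq:split} with $S'=S_2$, and write $Q=P+q-\Ps$. By \eqref{eq:weyl},
\[ D_\pm:=\Hs-u_\pm\cdot\Ps+\phs+\mu J(u_\pm)\ge0\qquad\text{and}\qquad\Hs\le C(D_\pm+1). \]
On vectors on which $Q\in\cO_\pm$, we have the identity of forms
\begin{equation}\label{eq:well}
H_S(P+q)=\cE+u_\pm\cdot q+X_\pm,\qquad X_\pm:=H_1(Q)-E_1(Q)+G_\pm(Q)+D_\pm\ge0 .
\end{equation}
Choose Lipschitz functions $j_\pm$ supported in $\cO_\pm$ with $j_+^2+j_-^2=1$. By Lemma \ref{lem:IMS}, for all $q$,
\begin{equation}\label{eq:IMS}
H_S(P+q)\ge\sum_\pm j_\pm(Q)\big(\cE+u_\pm\cdot q+(1-Cs^2)X_\pm\big)j_\pm(Q)-Cs^2 .
\end{equation}

\emph{Step 3: The harmonic approximation.} Let $q=O(s)$. We fix a sign and drop it from $u$, $G$, $\mathsf G$ and $D$. Conjugate with $W(f_u\one_{S_2})$ and dilate $S_2$ to $\{1\le|k|\le2\}$. With $\varpi=|k|-k\cdot u\ge\rho/2$ and $h=\sqrt\mu\,k\varkappa/\varpi$, this gives
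\begin{equation}\label{eq:scaled}
D=s\,\dG(\varpi),\qquad Q-Q_\pm=q+\sqrt s\,\ph(h)-s\,\dG(k).
\end{equation}
Let $\psi_1(Q)$ be the normalized positive ground state of $H_1(Q)$ near $Q_\pm$, and let $\pi$ project onto $\psi_1(Q_\pm)$. By the spectral gap and the Lipschitz continuity of $\psi_1$,
\[ H_1(Q)-E_1(Q)\ge s\pi^\perp-Cs(|Q-Q_\pm|\wedge1)\qquad\text{for all }Q . \]
Hence $X_\pm\ge s(\pi^\perp+B_s)$, where
\[ B_s=\dG(\varpi)+s^{-1}G(Q)-C(|Q-Q_\pm|\wedge1). \]
We compare $B_s$ with $B=\dG(\varpi)+\frac12\ph(h)\cdot\mathsf G\ph(h)$. By Lemma \ref{lem:quadratic}, $B$ has a simple ground state $\beta_\pm$ with energy $b_\pm$ and gap at least $\rho/2$. That lemma, \eqref{eq:cubic} and \eqref{eq:scaled} show that $\|(B_s-B)\one_{\{B\le A\}}\|\to0$ as $s\to0$, for every $A$. Also $B_s\ge\dG(\varpi)-C\ge cB-C$. Splitting a vector by $\one_{\{B\le A\}}$ with large $A$, we obtain
\[ B_s\ge b_\pm+\tfrac\rho2\big(1-|\beta_\pm\rangle\langle\beta_\pm|\big)-o(1). \]
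So $X_\pm\ge s(b_\pm+\rho/2-o(1))$ on the complement of $\psi_1(Q_\pm)\otimes\beta_\pm$, and $X_\pm\ge s(b_\pm-o(1))$ everywhere.

For an upper bound, let $\iota_\pm$ be an axially symmetric cutoff function which equals one near $Q_\pm$. We choose its support small and $(1-\iota_\pm^2)^{1/2}$ Lipschitz. Put $\Phi_\pm=\iota_\pm(Q)\psi_1(Q)\beta_\pm$. Then $\|\Phi_\pm\|\to1$ by \eqref{eq:scaled}. Lemma \ref{lem:IMS}, applied to $\iota_\pm\psi_1\oplus(1-\iota_\pm^2)^{1/2}$, gives
\[ \ip{\Phi_\pm}{X_\pm\Phi_\pm}\le\ip{\beta_\pm}{(G(Q)+D)\beta_\pm}+Cs^2=sb_\pm+o(s). \]

\emph{Step 4: The two lowest states.} Choose $q_s\in\R\ax$ such that $\cE_s:=\cE+u_\pm\cdot q_s+sb_\pm$ does not depend on the sign. Then $q_s=O(s)$, and we put $P_s=P+q_s$. By \eqref{eq:IMS} and Step 3, $H_S(P_s)-\cE_s$ is at least $-o(s)$, and it is at least $\rho s/3$ on a subspace of codimension two. The Hamiltonian changes $Q$ by at most $2s$, so its matrix element between $\Phi_+$ and $\Phi_-$ vanishes. By \eqref{eq:well}, it is at most $\cE_s+o(s)$ on their span. Thus $K=H_S(P_s)-E_S(P_s)$ has a spectral projection $\Pi$ of rank two with
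\[ \|K\Pi\|=o(s),\qquad K\Pi^\perp\ge\tfrac\rho4s\,\Pi^\perp,\qquad\|\Pi^\perp\Phi_\pm\|\to0 . \]
The vectors $\Pi\Phi_\pm$ span $\Ran\Pi$ and are invariant under rotations around $\ax$. We have $|w|^2\le C(K+1)$ and $\ip{\Phi_+}{w\Phi_-}=0$. Further,
\[ \ip{\Phi_\pm}{w\Phi_\pm}=\ip{\beta_\pm}{\iota_\pm(Q)^2\nabla E_1(Q)\beta_\pm}\to u_\pm . \]
So $\Pi w\Pi$ has eigenvalues $u^s_\pm\to u_\pm$. Let $\psi_\pm$ be orthonormal eigenvectors.

\emph{Step 5: The doublet.} Choose $\sigma=o(s)$ with $\|K\Pi\|\le\eps\sigma$. This gives (D1). Condition (D2) holds for small $s$, because $|\ip\chi{w\psi_\pm}|^2\le Cs^{-1}\ip\chi{K\chi}$ on $\Ran\Pi^\perp$. For (D3), take $\tau_+=|\psi_+\rangle\langle\psi_+|$. On $\Ran\Pi^\perp$ and for $|q|\le L\sigma=o(s)$, we have
\[ \mathsf H(q)-q\cdot U\ge K-C|q|(K+1)\ge\rho s/8 . \]
Finally, \eqref{eq:IMS} gives $\mathsf H(q)\ge u_0\cdot q-\delta|q|-Cs$. So $\mathsf H(q)\ge u_0\cdot q-2\delta|q|$ for $|q|\ge Cs/\delta$. Since $\mathsf H(q)-q^2/2M$ is concave and $\mathsf H(0)\ge0$, the same bound with $3\delta$ in place of $2\delta$ holds for all $q$. This proves (D4).
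\end{proof}

\subsection{Proof of Theorem \ref{thm:kink}}\label{sec:assembly}
Take $g$, $M$ and $u_0$ from Lemma \ref{lem:hard}, and $\mu$ and $u_\pm$ from Proposition \ref{prop:initial}. These do not depend on the charge. Choose $\lambda$ such that $\alpha(u_+,u_-)=(a_1+a_2)/2$. Let $\eps$ be as small as Proposition \ref{prop:limit} requires for $a=(1+a_1)/2$ and $a'=a_1$. For small $s$, Proposition \ref{prop:initial} provides a doublet at a scale $\sigma<s$ with $\alpha(u^s_+,u^s_-)\ge a_1$. Let $\varkappa_0\in C_c^\infty(B_1)$ be radial with $0\le\varkappa_0\le1$ and $\varkappa_0=1$ on $B_{1/2}$. Put
\[ v(k)=\lambda|k|^{-1/2}\varkappa_0(k/\sigma)+\sqrt\mu\,s^{-1}\varkappa(k/s)+g\varkappa(k). \]
Then Proposition \ref{prop:limit} applies. If $\eps$ and $s$ are small, the velocities at the resulting kink are so close to $u_\pm$ that their Kondo parameter lies in $(a_1,a_2)$. \qed

\appendix
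\section{Concave Functions and Entropy}

\begin{lem}[{\cite[Theorems 10.8 and 24.5]{Roc70}}]\label{lem:concave}
Let $F_n:\R^3\to\R$ converge pointwise to a finite function $F$, and let $F_n(P)-P^2/2M$ be concave. Then the convergence is locally uniform. For $P\in\R^3$ and $\eta>0$, we have $\partial F_n(Q)\subset\partial F(P)+B_\eta$ for all large $n$ and all $Q$ close to $P$.
\end{lem}

Let $\nu$ be a finite measure without atoms, and let $\Lambda=\sum_n\nu^{\otimes n}/n!$. If a random configuration $\gamma$ has density $\varrho$ with respect to $\Lambda$, we put $\Ent(\gamma)=\EE\log\varrho(\gamma)$. Up to the total mass of $\nu$, this is the relative entropy with respect to the Poisson process of intensity $\nu$. The next lemma thus restates standard properties of relative entropy, cf.\ \cite{CT06}.

\begin{lem}\label{lem:entropy}\
\begin{enumerate}[label={\upshape(\roman*)},itemsep=0pt]
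\item $\Ent(\gamma)+\EE\,\cS(\gamma)\ge-\log\int\e^{-\cS}\dd\Lambda$, with equality if $\varrho$ is proportional to $\e^{-\cS}$.
\item For a finite partition of the underlying space, $\Ent(\gamma)$ is at least the sum of the entropies of the restrictions of $\gamma$. Equality holds if these are independent.
\item $\Ent(\gamma)\ge\EE\sum_{\ell\in\gamma}Y(\ell)-\int\e^Y\dd\nu$, with equality for the Poisson process of intensity $\e^Y\nu$.
\item If $x$ takes finitely many values, then $\Ent(\gamma)=\EE\Ent(\gamma\,|\,x)-\mathsf H(x)+\mathsf H(x\,|\,\gamma)$. Here $\Ent(\gamma\,|\,x)$ is the entropy of the conditional law, and $\mathsf H$ is the Shannon entropy.
\end{enumerate}
\end{lem}

\section{Properties of Fock Space Operators}

\subsubsection*{Massive Bosons}
\begin{lem}[{\cite{Mol05}, see \cite[Propositions 5.4, 5.7 and Lemma 5.9]{HHS}}]\label{lem:moller}
Consider the Nelson model with a smooth subadditive boson dispersion $\omega$ such that $\inf\omega>0$ and $\omega\to\infty$ at infinity. If its mass shell satisfies $E(Q)<\inf_k(E(Q-k)+\omega(k))$, then $E(Q)$ is a simple isolated eigenvalue, and $E$ is analytic near $Q$. The eigenvector lies in $\cF_{\{v\ne0\}}$. It can be chosen positive, in the sense that $\psi^{(n)}(k_1,\dots,k_n)\prod_i(-v(k_i))\ge0$ for all $n$.
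\end{lem}

\subsubsection*{Bounds on a Shell}
\begin{lem}\label{lem:shell}
In the setting of Proposition \ref{prop:step}, with $C$ independent of $\theta$,
\[ \|\Hs^j\one_{\{D_\pm\le\sigma\}}\|\le C\sigma^j\quad(j=1,2),\qquad(\Hs-L\sigma/8)_+\le\frac{10}\rho D_\pm+\frac{C\sigma}L . \]
\end{lem}
\begin{proof}
Let $f=f_{u_\pm}\one_{S'}$. Conjugation with $W(f)$ turns $D_\pm$ into $\dG(|k|-k\cdot u_\pm)\ge\frac\rho2\dG(|k|)$, and $\Hs$ into $\dG(|k|)-\ph(|k|f)+\||k|^{1/2}f\|^2$. Both $\||k|f\|$ and $\||k|^{1/2}f\|^2$ are at most $C\sigma$. So $\Hs$ maps $\Ran\one_{\{D_\pm\le A\sigma\}}$ into $\Ran\one_{\{D_\pm\le(A+2)\sigma\}}$ with norm at most $C_A\sigma$. This gives the first bound.

Also $\Hs\le\frac4\rho D_\pm+C\sigma$. Fix $A$ such that $\Hs\le\frac5\rho D_\pm$ on $\Ran\pi^\perp$, where $\pi=\one_{\{D_\pm\le A\sigma\}}$. The operator $X=(\Hs-L\sigma/8)_+$ satisfies $X\le\Hs$ and $X\le2\Hs^2/(L\sigma)$. Now use $X\le2\pi X\pi+2\pi^\perp X\pi^\perp$.
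\end{proof}

\subsubsection*{Localization in the Field Momentum}
\begin{lem}\label{lem:IMS}
Let $F$ be a Lipschitz map from $\R^3$ into the unit sphere of a Hilbert space, such that all products $\ip{F(x)}{F(y)}$ are real. If $f$ is supported in $\{|k|\le2s\}$, then
\[ \pm\big(F(\Pf)^*\ph(f)F(\Pf)-\ph(f)\big)\le2\operatorname{Lip}(F)^2s^2\big(\Hf+\||k|^{-1/2}f\|^2\big). \]
\end{lem}
\begin{proof}
The amplitude for adding a boson of momentum $k$ to a state of momentum $y$ is multiplied by $\ip{F(y)}{F(y+k)}=1-\frac12\|F(y)-F(y+k)\|^2$. The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsubsection*{Quadratic Hamiltonians}
\begin{lem}\label{lem:quadratic}
Let $\varpi\ge\varpi_0>0$ be a bounded function, let $h_1,h_2,h_3\in L^2$ be real, and let $\mathsf G\ge0$ be a real symmetric matrix. Then $B=\dG(\varpi)+\frac12\ph(h)\cdot\mathsf G\ph(h)$ has a simple ground state, which is not orthogonal to $\Omega$, and a spectral gap of at least $\varpi_0$. The operators $\dG(1)^j\one_{\{B\le A\}}$ are bounded for all $j$ and $A$.
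\end{lem}
\begin{proof}
By the standard diagonalization \cite{Der17}, an implementable Bogoliubov transformation maps $B$ to $\dG(\wt\varpi)$ plus a constant, where
\[ \wt\varpi^2=\varpi^2+2\sum_{i,j}\mathsf G_{ij}|\varpi^{1/2}h_i\rangle\langle\varpi^{1/2}h_j|\ge\varpi_0^2 . \]
Such transformations preserve the domains of all powers of the number operator, and they have a non-zero vacuum expectation.
\end{proof}

\begin{thebibliography}{ACCN88}\footnotesize\setlength{\itemsep}{0pt}
\bibitem[AH12]{AH12} A.~Abdesselam and D.~Hasler. Analyticity of the ground state energy for massless Nelson models. \emph{Commun. Math. Phys.} 310:511--536, 2012.
\bibitem[ACCN88]{ACCN88} M.~Aizenman, J.~T. Chayes, L.~Chayes, and C.~M. Newman. Discontinuity of the magnetization in one-dimensional $1/|x-y|^2$ Ising and Potts models. \emph{J. Stat. Phys.} 50:1--40, 1988.
\bibitem[AYH70]{AYH70} P.~W. Anderson, G.~Yuval, and D.~R. Hamann. Exact results in the Kondo problem. II. \emph{Phys. Rev. B} 1:4464--4473, 1970.
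\bibitem[BDP12]{BDP12} S.~Bachmann, D.-A. Deckert, and A.~Pizzo. The mass shell of the Nelson model without cut-offs. \emph{J. Funct. Anal.} 263:1224--1282, 2012.
\bibitem[BDG21]{BDG21} V.~Beaud, W.~Dybalski, and G.~M. Graf. Infraparticle states in the massless Nelson model -- revisited. arXiv:2105.05723, 2021.
\bibitem[BHKP25]{BHKP25} V.~Betz, B.~Hinrichs, M.~N. Kraft, and S.~Polzer. On the Ising phase transition in the infrared-divergent spin boson model. Preprint, 2025.
\bibitem[CT06]{CT06} T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}. Wiley, 2nd edition, 2006.
\bibitem[DP14]{DP14} D.-A. Deckert and A.~Pizzo. Ultraviolet properties of the spinless, one-particle Yukawa model. \emph{Commun. Math. Phys.} 327:887--920, 2014.
\bibitem[Der17]{Der17} J.~Derezi\'nski. Bosonic quadratic Hamiltonians. \emph{J. Math. Phys.} 58:121101, 2017.
\bibitem[DS25]{DS25} D.~Desio and R.~Seiringer. Dyson expansion for form-bounded perturbations and applications to the polaron problem. arXiv:2512.13443, 2025.
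\bibitem[Fr\"o73]{Fro73} J.~Fr\"ohlich. On the infrared problem in a model of scalar electrons and massless, scalar bosons. \emph{Ann. Inst. H. Poincar\'e A} 19:1--103, 1973.
\bibitem[Fr\"o74]{Fro74} J.~Fr\"ohlich. Existence of dressed one electron states in a class of persistent models. \emph{Fortschr. Phys.} 22:159--198, 1974.
\bibitem[FS82]{FS82} J.~Fr\"ohlich and T.~Spencer. The phase transition in the one-dimensional Ising model with $1/r^2$ interaction energy. \emph{Commun. Math. Phys.} 84:87--101, 1982.
\bibitem[GL91]{GL91} B.~Gerlach and H.~L\"owen. Analytical properties of polaron systems or: Do polaronic phase transitions exist or not? \emph{Rev. Mod. Phys.} 63:63--90, 1991.
\bibitem[Gro72]{Gro72} L.~Gross. Existence and uniqueness of physical ground states. \emph{J. Funct. Anal.} 10:52--109, 1972.
\bibitem[HHS23]{HHS} D.~Hasler, B.~Hinrichs, and O.~Siebert. Non-Fock ground states in the translation-invariant Nelson model revisited non-perturbatively. arXiv:2302.06998, 2023.
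\bibitem[IN88]{IN88} J.~Z. Imbrie and C.~M. Newman. An intermediate phase with slow decay of correlations in one dimensional $1/|x-y|^2$ percolation, Ising and Potts models. \emph{Commun. Math. Phys.} 118:303--336, 1988.
\bibitem[LCD$^+$87]{Leg87} A.~J. Leggett, S.~Chakravarty, A.~T. Dorsey, M.~P.~A. Fisher, A.~Garg, and W.~Zwerger. Dynamics of the dissipative two-state system. \emph{Rev. Mod. Phys.} 59:1--85, 1987.
\bibitem[M{\o}l05]{Mol05} J.~S. M{\o}ller. The translation invariant massive Nelson model: I. The bottom of the spectrum. \emph{Ann. Henri Poincar\'e} 6:1091--1135, 2005.
\bibitem[Nel64]{Nel64} E.~Nelson. Interaction of nonrelativistic particles with a quantized scalar field. \emph{J. Math. Phys.} 5:1190--1197, 1964.
\bibitem[Piz03]{Piz03} A.~Pizzo. One-particle (improper) states in Nelson's massless model. \emph{Ann. Henri Poincar\'e} 4:439--486, 2003.
\bibitem[Piz05]{Piz05} A.~Pizzo. Scattering of an infraparticle: The one particle sector in Nelson's massless model. \emph{Ann. Henri Poincar\'e} 6:553--606, 2005.
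\bibitem[Pol23]{Pol23} S.~Polzer. Renewal approach for the energy-momentum relation of the Fr\"ohlich polaron. \emph{Lett. Math. Phys.} 113, 2023. arXiv:2206.14425.
\bibitem[Roc70]{Roc70} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.
\bibitem[SS81]{SS81} B.~Simon and A.~D. Sokal. Rigorous entropy-energy arguments. \emph{J. Stat. Phys.} 25:679--694, 1981.
\bibitem[Spo89]{Spo89} H.~Spohn. Ground state(s) of the spin-boson Hamiltonian. \emph{Commun. Math. Phys.} 123:277--304, 1989.
\bibitem[Tho69]{Tho69} D.~J. Thouless. Long-range order in one-dimensional Ising systems. \emph{Phys. Rev.} 187:732--733, 1969.
\end{thebibliography}

\end{document}
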